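\documentclass[onecolumn,aps,pra]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rf}{r_\mathrm{f}}
\newcommand{\Gf}{\Gamma_\mathrm{f}}
\newcommand{\Vf}{V_\mathrm{f}}
\newcommand{\nc}{n_\mathrm{crit}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{abstract}
Mean-field descriptions of Rydberg facilitation in a gas account for blockade, and for the Erd\H{o}s--R\'enyi network of a frozen gas, through heuristic corrections to the infection rate. We replace these corrections by results proved from the many-body rate equations. At high temperature a closed equation becomes exact. In the limit of a narrow excitation line its blockade factor is Gaussian in the Rydberg density, and there is no packing limit. For the frozen gas we show that, in the same limit, the network drops out of the excitation rate, because distant excitations keep shifting the resonance. The frozen gas therefore stays active arbitrarily far below the percolation threshold, once its density exceeds a fixed multiple of the mean-field critical density. Its long-time average Rydberg density is less than $1.59$ per blockade volume.
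\end{abstract}

\title{Rydberg facilitation in a gas at high and low temperatures:\\ exact rate laws and an active phase below the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Atoms in Rydberg states are long lived and interact over several micrometers, which has made them a standard platform for many-body physics \cite{saffman}. Under off-resonant driving, the interaction with an excited atom can cancel the detuning of atoms at one particular distance. This is Rydberg facilitation \cite{ates,lesanovsky}. It lets a few seeds grow into an avalanche, and has been used to observe self-organized criticality \cite{helmrich} and epidemic growth \cite{wintermantel}.

The usual point of reference is the susceptible-infected-susceptible model. In a well mixed population of density $n$, with infection rate $\kappa$ and recovery rate $\gamma$, the infected density obeys
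\begin{equation}
\ddt\rho=\kappa\rho(n-\rho)-\gamma\rho ,
\end{equation}
and an absorbing phase gives way to an active one at $\kappa n=\gamma$. A Rydberg gas differs from this model in two ways. Excited atoms block their surroundings, and at low temperature the atoms do not mix.

Brady and Fleischhauer \cite{source} included both effects by multiplying $\kappa$ with three factors: an exponential blockade factor, a sphere-packing cutoff and, for the frozen gas, the probability that an atom has a neighbor in the Erd\H{o}s--R\'enyi (ER) network of atom pairs at facilitation distance. Their equation compares well with Monte-Carlo data, but the factors are heuristic. The ER network also underlies the other studies of the frozen gas in Refs.~\cite{griffiths,anomalous,ohler}. There, activity decays whenever the mean degree is below one, and a Griffiths phase takes the place of the transition. A recent estimate of the branching ratio likewise uses one seed and one test atom \cite{mischke}. For hot gases, \v{S}ibali\'c \emph{et al.} \cite{sibalic} obtained a closed equation by assuming that motion erases all correlations.

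In the following we determine from the microscopic rate equations what becomes of each factor. For the hot gas we prove the closure assumed in Ref.~\cite{sibalic} and obtain the exact blockade factor, Eq.~\eqref{eq:hotnarrow}. Our main results concern the frozen gas in the limit of a narrow line. The network factor is absent from the excitation rate, Eq.~\eqref{eq:annealed}. There is an active phase at every positive mean degree, Eq.~\eqref{eq:active}. The saturation density is bounded through energy balance, Eq.~\eqref{eq:cap}.

The mechanism that removes the network is spectral diffusion. It is known from spin resonance \cite{klauder}, and has been argued to sustain relaxation in molecular magnets \cite{prokofev} and to promote many-body delocalization \cite{gornyi}. To our knowledge, it has not been shown before to remove the percolation threshold of Rydberg facilitation.

\section{Microscopic Model of Rydberg facilitation}

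Each atom has a ground state $g$, a Rydberg state $r$ and an inert state $0$. A laser with Rabi frequency $\Omega$ and detuning $\Delta$ couples $g$ and $r$, and Rydberg atoms interact through $c_6/r^6$. For strong dephasing $\gamma_\perp$ the dynamics reduce to rate equations \cite{levi}, which we take as our model, as in Ref.~\cite{source}. In units of $\Delta$, the level shift of atom $i$ is
\begin{equation}
V_i=\sum_{j\neq i,\ j\ \mathrm{in}\ r}\Big(\frac{\rf}{r_{ij}}\Big)^6,\qquad \rf=(c_6/\Delta)^{1/6}.
\end{equation}
The laser flips the atom between $g$ and $r$, in either direction, with the rate $\Gamma(V_i)$, where
\begin{equation}
\Gamma(V)=\Gf\,\frac{\epsilon^2}{\epsilon^2+(V-1)^2},\qquad \Gf=\frac{2\Omega^2}{\gamma_\perp},\qquad \epsilon=\frac{\gamma_\perp}{\Delta}.
\end{equation}
A Rydberg atom also decays with rate $\gamma$, to $0$ with probability $b$ and otherwise to $g$. The atoms form a Poisson process in a periodic cube of side $L$, with distances measured to the nearest image. They move on straight lines, with velocities distributed as $\exp(-v^2/\hat v^2)$.

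We write $\rho$ for the mean Rydberg density and $n$ for the mean density of atoms in $g$ or $r$. The blockade volume is $\Vf=4\pi\rf^3/3$ and the facilitation shell has the volume $V_s=2\pi\epsilon\rf^3$. With $\kappa=\Gf V_s$ and the off-resonant rate $\tau=\Gamma(0)$, the equation of Ref.~\cite{source} reads
\begin{equation}\label{eq:BF}
\ddt\rho=\kappa\,e^{-\rho\Vf}\,h(\rho)\,P(k>0)\,\rho\,(n-2\rho)-\gamma\rho+\tau(n-2\rho),
\end{equation}
together with $\dd n/\dd t=-b\gamma\rho$. The smooth step $h$ stops facilitation at $\rho\Vf\approx1.48$ in the hot gas and at $\rho\Vf\approx1.27$ in the frozen gas. The network factor equals $1$ in the hot gas and $1-e^{-\kk}$ in the frozen gas, where $\kk=nV_s$ is the mean degree. The network percolates for $\kk>1$, while the mean-field critical density is $\nc=\gamma/\kappa$.

Facilitation relies on a large detuning. By the \emph{narrow-line limit} we mean
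\begin{equation}\label{eq:limit}
\epsilon\to0\quad\text{at fixed}\quad \kk\quad\text{and}\quad \lambda=\frac{n}{\nc}=\kk\frac{\Gf}{\gamma}.
\end{equation}
It is reached by increasing $\Delta$ and $n\rf^3$ in proportion, at fixed $\Omega$, $\gamma_\perp$ and $\gamma$. The degree distribution of the network is unchanged, and the off-resonant seeding $\tau n\rf^3$ tends to zero.

In the derivations we set $\rf=\gamma=1$. The symbols $\E$ and $\Prob$ refer to both the random gas and the dynamics. We realize the dynamics by giving each atom a decay clock and a laser clock of rate $\Gf$. Each ring of the laser clock carries a uniform mark in $[0,1]$, and causes a flip if the mark is below $\Gamma(V_i)/\Gf$. The letter $C$ denotes constants that may depend on the parameters held fixed, including the time interval. An \emph{absolute} constant depends on nothing.

\section{Exact Description of the High Temperature Gas}

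In this section we derive the equation obeyed by $\rho$ and $n$ when $\hat v\to\infty$ and $L\to\infty$, in any manner, with all other parameters fixed. The atoms have total density $n_0$ and independent, identically distributed initial states.

We first cut the interaction off at a distance $R\ge1$, and run the full and the truncated model with the same atoms and clocks. Call an atom spoiled once its state has differed between the two, and let $d(t)$ be the density of spoiled atoms. Since $\Gamma$ is bounded and Lipschitz, atom $i$ becomes spoiled at a rate of at most
\begin{equation}
C\sum_{j\ \mathrm{spoiled}}\min(1,r_{ij}^{-6})+C\sum_{j:\,r_{ij}>R}r_{ij}^{-6}.
\end{equation}
Summed over $i$, the first term is at most $C\sum_{j\ \mathrm{spoiled}}W_j$, with $W_j=\sum_{i\ne j}\min(1,r_{ij}^{-6})$. The positions are Poissonian at every time, so $\E\sum_je^{W_j}\le CL^3$. Using $W\le K+e^{W-K}$ we find $\dot d\le C(Kd+e^{-K}+R^{-3})$ for every $K\geq0$. Set $y=d/n_0+R^{-3}\le2$ and $K=\ln(e^2/y)$. Then $\dot y\le Cy\ln(e^2/y)$, which integrates to
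\begin{equation}\label{eq:cutoff}
d(t)\le C R^{-3\exp(-Ct)},
\end{equation}
uniformly in $\hat v$ and $L$.

Next we find the state of a tagged atom at time $t$ in the truncated model by going backwards in time, as in derivations of Boltzmann equations \cite{graham}. Each earlier ring of its laser clock poses a query: which atoms are within distance $R$, and what are their states? These atoms pose queries at their own earlier rings, and so on.

Compare this with a tree in which every query is answered by new atoms. They are placed in the ball of the query with Poisson density $n_0$, and have independent velocities, clocks and initial states. The tree is almost surely finite, with mean size at most $\exp(\Gf n_0V_Rt)$, where $V_R=4\pi R^3/3$. In the gas, a query inspects those initial positions and velocities that lead into its ball. In the part not inspected before, the gas is an independent Poisson process. Gas and tree can therefore be coupled to agree, unless a collision occurs in the tree. A collision means that an atom $\alpha$ lies in the ball of a query posed by an atom $\alpha'\ne\alpha$, other than the query that introduced $\alpha$.

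Fix the ring times of the tree and the positions of the new atoms relative to their balls. If $\alpha'$ is an ancestor of $\alpha$, integrate over the velocity of $\alpha$. Otherwise integrate over the velocity of $\alpha'$. In both cases only one of the two positions depends on the chosen velocity $\vec v$. It does so through $\vec v\,\delta s$, where $\delta s\neq0$ is the time between the query and the introduction of that atom (the tagged atom is introduced at $t$). A given collision thus has probability at most
\begin{equation}
V_R\Big(\frac1L+\frac{1}{\sqrt\pi\,\hat v\,|\delta s|}\Big)^3\longrightarrow0 .
\end{equation}
There are finitely many possible collisions. By dominated convergence, gas and tree agree with probability tending to one.

On the tree, different atoms answering a query have independent histories. Those in the state $r$ therefore form a Poisson process of density $\rho$, and the tagged atom flips with the Poisson average $\bar\Gamma_R(\rho)$ of $\Gamma$. This function is Lipschitz in $\rho$, uniformly in $R$, and differs from its limit $\bar\Gamma$ by at most $CR^{-3}$. By Eq.~\eqref{eq:cutoff} we may now let $R\to\infty$. The Poisson shift has the Laplace transform
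\begin{equation}
\E\,e^{-sV}=\exp\Big[-\rho\int(1-e^{-s/r^6})\,\dd^3r\Big]=e^{-\rho\Vf\sqrt{\pi s}},
\end{equation}
which is that of a L\'evy distribution, as noted for Rydberg gases in Ref.~\cite{vogt}. Hence, at every time, the densities converge to the solution of
\begin{subequations}\label{eq:hot}
\begin{gather}
\ddt\rho=(n-2\rho)\,\bar\Gamma(\rho)-\gamma\rho,\qquad \ddt n=-b\gamma\rho,\\
\bar\Gamma(\rho)=\frac{\rho\Vf}{2}\int_0^\infty\Gamma(V)\,V^{-3/2}\exp\Big[-\frac{\pi(\rho\Vf)^2}{4V}\Big]\dd V,\qquad \bar\Gamma(0)=\tau .
\end{gather}
\end{subequations}
This is the ensemble-averaged equation of Ref.~\cite{sibalic}, now established as a limit of the dynamics. Since $\bar\Gamma(\rho)/\rho$ is strictly decreasing, the steady state for $b=0$ is unique. This confirms the absence of bistability reported there.

In the narrow-line limit, $\Gamma(V)$ acts as $\pi\epsilon\Gf\,\delta(V-1)$, and Eq.~\eqref{eq:hot} becomes
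\begin{equation}\label{eq:hotnarrow}
\ddt\rho=\frac\pi3\,\kappa n\,\rho\,\exp\Big[-\frac\pi4(\rho\Vf)^2\Big]-\gamma\rho .
\end{equation}
The product $e^{-\rho\Vf}h(\rho)$ in Eq.~\eqref{eq:BF} is thus replaced by a Gaussian. For $n>3\nc/\pi$ the saturation density is
\begin{equation}\label{eq:hotsat}
\rho\Vf=\sqrt{\frac4\pi\ln\frac{\pi n}{3\nc}} .
\end{equation}
It sets in with a square root and grows without bound. It passes the packing value $1.48$ at $n\approx5.4\,\nc$. No packing limit exists because excited atoms fly through each other's blockade spheres.

\section{Epidemic Evolution in the Frozen Gas}

We now set $\hat v=0$. All atoms of the gas start in $g$, and $n$ denotes their initial density. As seeds we add Rydberg atoms on a cubic lattice of spacing $2$ with a uniformly random offset, taking $L$ even. Each lattice site is occupied independently with probability $p\in(0,1]$, so the seeds may be arbitrarily dilute.

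We consider times $t\le T$, and take the narrow-line limit \eqref{eq:limit} together with $L\to\infty$, in any manner, at fixed $T$, $p$ and $b$. We write $V(x,t)$ for the shift produced at the point $x$ by all Rydberg atoms, and $B(z,a)$ for the ball of radius $a$ around $z$.

\subsection{Counting excitations}

Let $w=\epsilon^{1/4}$, and call $|V-1|\le w$ the resonance window. Outside the window, $\Gamma\le\Gf\epsilon^{3/2}$. We measure the crowding of Rydberg atoms by
\begin{equation}
M(x)=\sup_{t\le T}\ \sup_{r\ge1}\ r^{-3}\,\#\{\text{Rydberg atoms within distance $r$ of $x$ at time $t$}\}.
\end{equation}
Partial integration shows that, for $r\geq1$,
\begin{equation}\label{eq:tail}
\text{atoms at distance $r$ or more contribute at most }2M(x)\,r^{-3}\text{ to }V(x,t).
\end{equation}

At any time there are three kinds of Rydberg atoms. The seeds are separated by at least $2$. Gas atoms last excited inside the window are separated by at least $(1+w)^{-1/6}>0.9$, since the later of any two was excited in the presence of the earlier one. These two kinds contribute at most an absolute constant $M_0-1$ to $M$.

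Every other Rydberg atom has a laser mark below $\epsilon^{3/2}$ before time $T$. Such atoms form a Poisson process of density $\zeta\le n\Gf T\epsilon^{3/2}=O(\epsilon^{1/2})$. To bound their contribution to $M$ it suffices, up to a factor $8$, to use radii $r=2^l$. The count in such a ball, divided by $r^3$, has mean $O(\zeta)$ and variance $O(\zeta8^{-l})$. The variances are summable, so this contribution has a second moment $O(\zeta)$. Hence
\begin{equation}\label{eq:M}
\E M^2\le C,\qquad \Prob(M>M_0)\to0 .
\end{equation}

In a unit cube $Q$ with center $z$, de-excitations occur at a total rate of at most $(1+\Gf)M(z)$. The number of excitations exceeds that of de-excitations by at most $M(z)$. For any counting process $N$ with integrated rate $I$ one has $\E(N-I)^2=\E N=\E I$. It follows that the number of transitions in $Q$ up to time $T$ has a second moment of at most $C$.

To treat the quenched positions exactly, we use the fact that an atom has no effect on the others until it is first excited. Following Sellke \cite{sellke}, give each gas atom an exponential random variable $\theta_i$ of mean one, and excite it for the first time when
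\begin{equation}
A(x,t)=\int_0^t\Gamma\big(V(x,s)\big)\,\dd s\ \le\ \Gf T
\end{equation}
reaches $\theta_i$ at $x=x_i$. The pairs $(x_i,\theta_i)$ form a Poisson process with intensity $ne^{-\theta}$. The history of transitions up to time $t$ reveals only the pairs with $\theta\le A(x,t)$. Given this history, the atoms that have never been excited are therefore Poissonian with density $ne^{-A(x,t)}$. The conditional rate of excitations in a volume $\dd x$ is
\begin{equation}\label{eq:beta}
\beta_t(\dd x)=n\,\Gamma\big(V(x,t)\big)\,e^{-A(x,t)}\,\dd x+{\sum_i}'\,\Gamma(V_i)\,\delta_{x_i}(\dd x).
\end{equation}
The primed sum runs over atoms that are in $g$ and have been in $r$ before.

All memory of the network is contained in the depletion factor $e^{-A}$ and in the primed sum. We keep track of both with the measure
\begin{equation}
\T_t(\dd x)=n\big(1-e^{-A(x,t)}\big)\dd x+\sum_{i\ \text{ever in $r$ up to $t$}}\delta_{x_i}(\dd x),
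\end{equation}
whose points we call probes. It increases with $t$. Its continuous part in $Q$ is the integrated rate of first excitations in $Q$, so the preceding estimate gives $\E\,\T_T(Q)^2\le C$. Since $M(x)\le8M(z)$ on $Q$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:probes}
\E\int\big(1+M(x)\big)\,\T_T(\dd x)\le CL^3 .
\end{equation}

\subsection{Spectral diffusion}

We now show that probes cannot stay resonant while excitations occur around them. Let $X=V-1$ be the detuning at a probe, where an atom's own contribution is omitted. Let $m_t$ be the restriction of $\T_t$ to probes with $|X|\le w$. We follow the evolution of
\begin{equation}
\Phi(t)=\int\varphi(X)\,\T_t(\dd x),\qquad \varphi(X)=\min\Big(1,\sqrt{\max(X,0)}\Big).
\end{equation}
The growth of $\T_t$ can only increase $\Phi$. So can an excitation, because the interaction is repulsive.

De-excitations lower $\Phi$, but only at a bounded rate. For $0<X\le1$, removing an atom at distance $r$ lowers $\varphi$ by at most $\min(\sqrt X,\,r^{-6}/\sqrt X)$. Split the Rydberg atoms at the radius $X^{-1/6}$. There are at most $M/\sqrt X$ atoms inside, and their losses add up to at most $M$. By Eq.~\eqref{eq:tail}, the losses from the atoms outside add up to at most $2M$. For $X>1$ the losses are no larger than for $X=1$, and for $X\le0$ they vanish. The total loss rate is therefore at most $3(1+\Gf)\int M\,\dd\T_T$.

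In contrast, a probe in the window gains from excitations at all distances up to
\begin{equation}
R=\min\big\{(16w)^{-1/6},\,L/2\big\}.
\end{equation}
For an excitation of another atom at distance $r\le R$, put $s=\min(1,r^{-6})\ge16w$. Then $\varphi$ rises by at least $\sqrt{s-w}-\sqrt w\ge\sqrt s/2$. Since $0\le\Phi\le\int\dd\T_T$, the balance of gain and loss, together with Eq.~\eqref{eq:probes}, gives
\begin{equation}\label{eq:balance}
\E\int_0^T\!\dd t\iint_{|x-y|\le R}\min\big(1,|x-y|^{-3}\big)\,m_t(\dd x)\,\beta_t(\dd y)\le CL^3 .
\end{equation}
The terms with $x=y$ produce no gain. We have included them because they add at most $\Gf T\,\E\int\dd\T_T$.

The kernel in Eq.~\eqref{eq:balance} has a logarithmically divergent integral, so every length scale contributes equally. To use this, fix $a\ge1$ and define
\begin{equation}
f_t(z)=\min\big\{m_t(B(z,a)),\ \beta_t(B(z,a))\big\}.
\end{equation}
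For $\ell\ge a$, let $F_\ell(z)$ be the average of $f_t$ over $B(z,\ell)$. It is bounded by $(a/\ell)^3\,m_t(B(z,2\ell))$, and also by $(a/\ell)^3\beta_t(B(z,2\ell))$. Its average over the box equals that of $f_t$, which we call $\bar f_t$. By Jensen's inequality,
\begin{equation}
L^3\bar f_t^{\,2}\le\int F_\ell(z)^2\,\dd z\le C\ell^{-3}\iint_{|x-y|\le4\ell}m_t(\dd x)\,\beta_t(\dd y).
\end{equation}
We sum this over $\ell=a,2a,4a,\ldots\le R/4$. The kernels on the right add up to at most $C$ times the kernel of Eq.~\eqref{eq:balance}. The number of terms is of order
\begin{equation}
\Lambda=\ln\min(L,1/\epsilon).
\end{equation}
Thus $\E\int_0^T\bar f_t^{\,2}\,\dd t\le C/\Lambda$. By translation invariance and the Cauchy--Schwarz inequality, every fixed ball $B$ satisfies
\begin{equation}\label{eq:key}
\int_0^T\E\min\big\{m_t(B),\beta_t(B)\big\}\,\dd t\le\frac{C}{\sqrt\Lambda}.
\end{equation}

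This has two consequences. To state them, let
\begin{equation}
G_t(\dd x)=n\,\Gamma\big(V(x,t)\big)\,\dd x
\end{equation}
be the excitation rate that a uniform continuum of ground-state atoms would have.

First, Eq.~\eqref{eq:beta} shows that the total variation measure $|\beta_t-G_t|$ equals $n\Gamma\,(1-e^{-A})\dd x+\sum_i'\Gamma(V_i)\delta_{x_i}$. Its part outside the window is at most $\Gf\epsilon^{3/2}\T_t$. Its part inside the window is at most $\Gf m_t$, and also at most $e^{\Gf T}\beta_t$. Equation~\eqref{eq:key} therefore gives
\begin{equation}\label{eq:annealed}
\boxed{\ \int_0^T\E\,|\beta_t-G_t|(B)\,\dd t\le\frac{C}{\sqrt{\ln\min(L,1/\epsilon)}}\ \longrightarrow\ 0\ }
\end{equation}
for every value of $\kk$. The excitation rate per volume is asymptotically $n\,\E\,\Gamma(V(0,t))$, with no factor $P(k>0)$. It has the same form as in the hot gas, with the actual distribution of shifts in place of the L\'evy distribution.

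Second, stimulated de-excitation is suppressed wherever excitation is possible. If $B$ contains a Rydberg atom in the window, then $m_t(B)\ge1$. If $G_t(B)\ge c$, then $\beta_t(B)\ge c\,e^{-\Gf T}$. Hence, for every fixed $c>0$,
\begin{equation}\label{eq:deex}
\int_0^T\Prob\big(G_t(B)\ge c\text{ and $B$ contains a Rydberg atom in the window}\big)\,\dd t\longrightarrow0 .
\end{equation}

\subsection{Active phase below the percolation threshold}

To show that activity persists, we need a lower bound on $G_t$ next to an excitation. Fix an absolute integer $a\geq2$ with $(a/4)^{-6}+128M_0a^{-3}\le1/2$. Suppose that $M(z)\le M_0$, that $B(z,a)$ contains at most one Rydberg atom, and that some Rydberg atom lies at a point $y$ with $|y-z|\le a+1/2$. We claim that
\begin{equation}\label{eq:geom}
G_t\big(B(z,a)\big)\ge c_0\lambda,\qquad c_0=1/1792 .
\end{equation}

Take a ball of radius $1/8$ whose center lies on the segment from $y$ to $z$, at the distance $\min(3/4,|y-z|)$ from $y$. It is contained in $B(z,a)$, and $V\ge(8/7)^6>2$ on it. Take a second ball of radius $1/8$, centered at the distance $a/3$ from $z$, on the side opposite to the atom inside $B(z,a)$ if there is one. That atom is at least $a/4$ away from this ball. Every other Rydberg atom is at least half as far from the ball as from $z$. By Eq.~\eqref{eq:tail} and the choice of $a$, we have $V\le1/2$ on the second ball.

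The two balls are joined by a cylinder of cross section $\pi/64$ inside $B(z,a)$. On each line of the cylinder, $V$ takes all values in $[1/2,2]$, and at these values $|\nabla V|\le6V^{7/6}<14$. Since $\int_{1/2}^2\Gamma\,\dd V\ge\epsilon\Gf$, the cylinder contributes at least $(\pi/64)\,n\epsilon\Gf/14$ to $G_t$. With $\lambda=2\pi n\epsilon\Gf$, this is Eq.~\eqref{eq:geom}.

Now consider the chain of overlapping balls $B_j=B((j/2,0,0),a)$, $j\in\mathbb Z$. For a finite set $S\subset\mathbb Z$, let $U(S)$ be the union of the $B_j$ with $j\in S$. Let $u(S,t)$ be the probability that $U(S)$ is empty, meaning that it contains no Rydberg atom. We bound the rates at which this event is left and entered.

It is left at the rate $\beta_t(U(S))$, which Eq.~\eqref{eq:annealed} allows us to replace by $G_t(U(S))$. Let $\partial S$ be the set of sites outside $S$ that have a neighbor in $S$. If $U(S)$ is empty and $B_j$ is occupied for some $j\in\partial S$, then Eq.~\eqref{eq:geom} applies to a neighboring ball of $S$, except on an event whose probability vanishes by Eq.~\eqref{eq:M}. Each ball is used for at most two such $j$, and each point lies in at most $4a+1$ balls. Each such $j$ therefore contributes a rate of at least
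\begin{equation}
\mu=\frac{c_0\lambda}{8a+2}.
\end{equation}
The probability that $U(S)$ is empty and $B_j$ occupied is $u(S,t)-u(S\cup\{j\},t)$.

The event is entered when the only Rydberg atom in $U(S)$ is de-excited. This atom is alone in one of the balls, so Eqs.~\eqref{eq:geom} and \eqref{eq:deex} show that stimulated de-excitation inside the window is negligible. Outside the window its rate is $O(\epsilon^{3/2})$. What remains is decay with rate $1$. If the first coordinate of the atom lies in $[j/2,(j+1)/2)$, it belongs only to balls with an index in $J_j=\{j-2a-1,\dots,j+2a+1\}$. This situation has probability at most $u(S\setminus J_j,t)-u(S,t)$.

Altogether,
\begin{equation}\label{eq:dual}
\partial_tu(S,t)\le\sum_{j}\big[u(S\setminus J_j,t)-u(S,t)\big]+\mu\sum_{j\in\partial S}\big[u(S\cup\{j\},t)-u(S,t)\big]+\xi(S,t),
\end{equation}
where $\xi\ge0$ and $\int_0^T\xi(S,t)\,\dd t\to0$ for each $S$.

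The two sums are the generator of a contact-type process $S_t$ on $\mathbb Z$. In this process each block $J_j$ is erased with rate $1$. Each site also has a clock of rate $\mu$, at which it joins $S_t$ if one of its neighbors belongs to $S_t$. We use the standard duality argument for such processes \cite{liggett}. Start from $S_0=\{0\}$, and stop when $S_s$ leaves $[-K,K]$. By Eq.~\eqref{eq:dual}, the drift of $u(S_s,T-s)$ is at least $-\xi(S_s,T-s)$, and only finitely many sets occur before stopping. Taking first our limit and then $K\to\infty$ gives
\begin{equation}\label{eq:compare}
\limsup_{\epsilon,L}\,u(\{0\},T)\le\E\,(1-p)^{|S_T|/(4a+1)} .
\end{equation}
Here we used that $U(S)$ contains at least $|S|/(4a+1)$ disjoint balls, each of which contains a site of the seed lattice.

It remains to show that $S_t$ survives for large $\mu$. Put $s=\mu^{-1/2}$. Call $(j,l)$ good if, during the time interval $[ls,(l+1)s]$, no erasure touches $j-1$, $j$ or $j+1$, and the clocks at $j\pm1$ both ring. This has the probability
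\begin{equation}
e^{-(4a+5)s}\big(1-e^{-\mu s}\big)^2,
\end{equation}
which tends to one as $\mu\to\infty$. If $(j,l)$ is good and $j\in S_{ls}$, then $j\pm1\in S_{(l+1)s}$. The good events have an absolute range of dependence. A field with this property dominates independent site percolation, with a density that tends to one along with its marginals \cite{lss}. The probability of an infinite oriented path from the origin then also tends to one \cite{durrett}. Hence there is an absolute constant $\mu_0$ such that $S_t$ survives with probability at least $1/2$ whenever $\mu\ge\mu_0$.

A set of bounded size dies within unit time with a probability bounded away from zero. So $|S_T|\to\infty$ on survival, and the right side of Eq.~\eqref{eq:compare} has a limit of at most $1/2$ as $T\to\infty$. Finally, $\rho(T)\cdot4\pi a^3/3\ge1-u(\{0\},T)$. We conclude that there are absolute constants $\lambda_0$ and $\rho_0=3/(8\pi a^3)$ such that, for every $\kk>0$, every $p>0$ and every $b$,
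\begin{equation}\label{eq:active}
\boxed{\ n\ge\lambda_0\,\nc\quad\Longrightarrow\quad\liminf_{T\to\infty}\ \liminf_{\epsilon,L}\ \rho(T)\,\rf^3\ \ge\ \rho_0>0 .\ }
\end{equation}
For $p=1$ the bound holds at every $T$.

To compare with earlier work, fix $\lambda\ge\lambda_0$ and choose $\kk<1/\lambda$. The ER network then consists of finite clusters, and Eq.~\eqref{eq:BF} predicts exponential extinction because $\lambda(1-e^{-\kk})<1$. By Eq.~\eqref{eq:active}, the gas is nevertheless active.

The Lorentzian wings are not responsible for this. We have only used $0\le\Gamma\le\Gf$, the bound $\Gamma\le\Gf\epsilon^2/(V-1)^2$ outside the window, and $\int_{1/2}^2\Gamma\,\dd V\ge\epsilon\Gf$. These also hold for a sharp line with $\Gamma=\Gf$ for $|V-1|\le3\epsilon/2$ and $\Gamma=0$ otherwise. To leading order in $\epsilon$, that line gives an isolated Rydberg atom exactly the shell that defines the network.

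\subsection{Saturation density}

Resonant flips nearly conserve the energy in the rotating frame, as noted for example in Ref.~\cite{schoenleber}. We now turn this into a bound on the density. Let $\mathcal E(t)$ be the mean interaction energy per volume in units of $\Delta$, so that the rotating-frame energy per volume is $\mathcal E-\rho$.

A transition of atom $i$ changes the energy by $\pm(V_i-1)$. Laser flips inside the window change it by at most $w$ each, and their mean number per volume is at most $C$. Outside the window, $\Gamma|V-1|\le\Gf\epsilon^2/w$, which contributes $O(\epsilon^{3/4})$ per volume. For the decays, note that the sum of $V_i$ over all Rydberg atoms is twice the interaction energy. Therefore
\begin{equation}\label{eq:energy}
\ddt(\mathcal E-\rho)=-\gamma\,(2\mathcal E-\rho)+\xi_{\mathcal E}(t),\qquad \int_0^T|\xi_{\mathcal E}|\,\dd t\le C\epsilon^{1/4}.
\end{equation}
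In a steady state, the mean shift $2\mathcal E/\rho$ of a Rydberg atom is thus equal to the detuning.

A dense configuration cannot have so small a shift. We use the linear programming bound of Cohn and de Courcy-Ireland \cite{cohn} and of Hardin, Michaels and Saff \cite{hardin}. For the potential $r^{-6}$ in three dimensions, it states that in every periodic configuration of density $\varrho$ the mean of $\sum_{j\ne i}r_{ij}^{-6}$ is at least $c_*\varrho^2$, where
\begin{equation}
c_*=24\pi^4\sum_{l\ge1}\big(z_l^{-4}+z_l^{-6}\big)=24\pi^4\Big(\frac1{350}+\frac1{7875}\Big)=\frac{188\,\pi^4}{2625}.
\end{equation}
Here the $z_l$ are the positive zeros of the Bessel function $J_{3/2}$, and the two sums are Rayleigh's \cite{watson}.

We apply this to the periodic extension of the $N_r$ Rydberg atoms in the box. The additional images add at most $CN_rL^{-6}$ to each shift. Since $N_r\le ML^3$, Eq.~\eqref{eq:M} and Jensen's inequality give $2\mathcal E\ge c_*\rho^3-CL^{-3}$. Let $\bar\rho_T$ be the average of $\rho$ over $[0,T]$. Integrating Eq.~\eqref{eq:energy} and using Jensen's inequality again, we obtain
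\begin{equation}
c_*\bar\rho_T^{\,3}\le\bar\rho_T+\frac{\mathcal E(0)+\rho(T)}{T}+o(1).
\end{equation}
In our limit, $\mathcal E(0)$ and $\rho(T)$ are bounded by absolute constants. Hence, for all $\lambda$ and $\kk$,
\begin{equation}\label{eq:cap}
\boxed{\ \limsup_{T\to\infty}\ \limsup_{\epsilon,L}\ \bar\rho_T\Vf\ \le\ \frac{4\pi}{3\sqrt{c_*}}<1.59 .\ }
\end{equation}
The frozen gas therefore does have a maximal saturation density, and the estimate $1.27$ of Ref.~\cite{source} is consistent with our bound. The hot gas exceeds the bound for $n>7\nc$, by Eq.~\eqref{eq:hotsat}.

\section{Conclusion}

We have replaced the three correction factors of the mean-field equation \eqref{eq:BF} by statements proved from the rate equations.

(i) In the hot gas, Eq.~\eqref{eq:hot} is exact. For a narrow line the blockade factor is $\exp[-\pi(\rho\Vf)^2/4]$, and the saturation density grows as $\sqrt{\ln n}$.

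(ii) A density cutoff exists only in the frozen gas, where it follows from energy balance and satisfies Eq.~\eqref{eq:cap}.

(iii) In the narrow-line limit the network factor is absent from the excitation rate of the frozen gas. Activity persists above a fixed multiple of $\nc$, however small the mean degree is. Percolation of the ER network is thus not necessary for an active phase.

We have not obtained a closed equation for the frozen gas, since its distribution of shifts is not determined by our argument. The constants $\lambda_0$ and $\rho_0$ are far from optimal, and we have not proved a matching extinction result at small $n/\nc$. The narrow-line limit is taken before the long-time limit, and the convergence we prove is only logarithmic.

A heuristic estimate indicates where the limit becomes relevant. A transition within the distance $\rf\epsilon^{-1/6}$ moves a level by one linewidth, so the network should be renewed at a rate of order $\gamma\rho\Vf/\sqrt\epsilon$. The static network should remain a good description while this rate is below $\Gf$. That is the case for isolated avalanches, and for the parameters $\epsilon=10^{-2}$, $\Gf=40\gamma$ of Ref.~\cite{griffiths}, so our results do not conflict with those simulations. Increasing the detuning at fixed $\kk$ and $\Gf/\gamma$ would test the crossover to the regime described here.

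\end{document}
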